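\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\w}[1]{\mathsf{#1}}
\numberwithin{equation}{section}

\begin{document}
\title{The classification of regular ternary polygonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
He and Kane proved that no primitive ternary $m$-gonal form is regular once $m$ is large, and asked for the finite list of regular forms. We determine this list unconditionally: it has exactly $220$ members. We also show that exactly $42$ primitive ternary pentagonal forms represent every nonnegative integer that they represent locally. For the hardest form we move among solutions using the primes $2$ and $5$ at once, and show that a missed integer would produce one of three periodic patterns in the plane.
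\end{abstract}
\maketitle

\section{Introduction}

Gauss showed that every positive integer is a sum of three triangular numbers. Three squares do not suffice, but the only integers that they miss are those excluded by congruences. This paper determines the weighted sums of three polygonal numbers that behave in the same way.

For $m\ge3$ let $p_m(x):=((m-2)x^2-(m-4)x)/2$. Given positive integers $a,b,c$, the \emph{ternary $m$-gonal form}
\[
\triangle_{m,(a,b,c)}(x,y,z):=ap_m(x)+bp_m(y)+cp_m(z)
\]
is \emph{primitive} if $\gcd(a,b,c)=1$. A rational number is \emph{represented} by the form if it is a value on $\Z^3$. It is \emph{locally represented} if it is a value on $\mathbb R^3$ and on $\Z_p^3$ for every prime $p$; it is then an integer, possibly negative.

\begin{defn}
The form is \emph{regular} if it represents every number that it represents locally. It is \emph{tight regular} if it represents every nonnegative such number.
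\end{defn}

The first notion is that of Chan and Ricci \cite{CR} and of He and Kane \cite{HK}. The second is the one used by Kim and Oh \cite{KO} and by Kim \cite{K}, from whom we borrow the name. For $m=4$ they agree, and Jones and Pall \cite{JP} listed the $102$ primitive regular forms. Chan and Oh \cite{CO} proved finiteness for $m=3$, and Chan and Ricci \cite{CR} for each fixed $m$. Kim and Oh \cite{KO} found that the primitive tight regular forms with $m=3$ are the $49$ in Table \ref{tab}. He and Kane \cite{HK} proved that there are no primitive regular forms when $m$ exceeds an absolute constant, and Kim \cite{K} recently showed that tight regularity already forces $m\le712$.

\begin{table}[ht]
\small
\begin{tabular}{ll@{\qquad}ll}
\toprule
$(a,b)$&$c$&$(a,b)$&$c$\\
\midrule
$(1,1)$&$1,2,3,4,5,6^*,9,12,18^*,21$&$(1,21)$&$21$\\
$(1,2)$&$2,3,4,5^*,10$&$(2,2)$&$3$\\
$(1,3)$&$3,4^*,6,9,10,12^*,18,27^*,30$&$(2,3)$&$3^*,9,12,18$\\
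$(1,4)$&$6,9$&$(2,5)$&$10,15$\\
$(1,5)$&$5,10^*,25$&$(3,3)$&$4,7$\\
$(1,6)$&$6,9^*,27^*$&$(3,7)$&$7,63$\\
$(1,9)$&$9,12,18^*,21$&$(5,6)$&$15$\\
\bottomrule
\end{tabular}
\medskip
\caption{The $49$ triples of Kim and Oh. The stars are ours.}\label{tab}
\end{table}

He and Kane asked for an explicit determination of all regular forms. To state the answer, let $\mathcal U$ consist of the $20$ triples
\begin{gather*}
(1,1,c)\ \ (1\le c\le10,\ c\ne7),\qquad (1,2,c)\ \ (c=2,3,4,6,8),\\
(1,3,c)\ \ (c=3,4,6,7,8,9),
\end{gather*}
and let $\mathcal V$ consist of the $22$ triples
\begin{gather*}
(1,2,5),\ (1,3,5),\ (1,2,10),\ (1,3,10),\ (1,3,25),\ (1,5,5),\\
(1,5,10),\ (1,5,15),\ (1,5,25),\ (1,5,50),\ (1,10,25),\\
(2,5,5),\ (2,5,10),\ (2,5,15),\ (2,5,25),\ (1,1,7),\ (1,2,7),\\
(1,4,7),\ (1,7,7),\ (1,7,14),\ (1,7,21),\ (1,7,28).
\end{gather*}

\begin{thm}\label{main}
Let $m\ge3$, $a\le b\le c$ and $\gcd(a,b,c)=1$. Then $\triangle_{m,(a,b,c)}$ is regular if and only if one of the following holds.
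\begin{enumerate}
\item[\rm(i)] $m\in\{3,6\}$ and $(a,b,c)$ is one of the $38$ unstarred triples in Table \ref{tab}.
\item[\rm(ii)] $m=4$ and $(a,b,c)$ is one of the $102$ triples of Jones and Pall.
\item[\rm(iii)] $m=5$ and $(a,b,c)$ is one of the $41$ triples in $\mathcal U\cup\mathcal V$ other than $(2,5,25)$.
\item[\rm(iv)] $m=7$ and $(a,b,c)=(1,3,3)$.
\end{enumerate}
Thus there are exactly $220$ such quadruples $(a,b,c,m)$.
\end{thm}

Most of the work lies in the case $m=5$, where we prove the pentagonal analogue of the theorem of Kim and Oh.

\begin{thm}\label{pent}
Let $a\le b\le c$ and $\gcd(a,b,c)=1$. Then $\triangle_{5,(a,b,c)}$ is tight regular if and only if $(a,b,c)\in\mathcal U\cup\mathcal V$.
\end{thm}

\begin{re}
We do not classify the tight regular forms with $m\ge7$. In that range our proof of Theorem \ref{main} uses locally represented negative integers.
\end{re}

The main difficulty is to prove that the forms on the list have no exceptions. A method of Oh \cite{Oh} starts with a solution that fails a desired congruence and applies a rational isometry repeatedly. If the congruence never holds, then the solution is an eigenvector. This requires the successive moves to be forced. For $(1,3,25)$ they are not: exponentially many walks at the prime $2$ avoid the congruence, and the same is true at $5$. We therefore use both walks together, and show that only three two-dimensional patterns survive. Walks at a split prime go back to Linnik (see \cite{EMV}), and planar patterns built from quaternions at two primes appear in work of Mozes \cite{Mo}.

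Section \ref{sec:walk} develops these tools. Section \ref{sec:local} contains the local theory and disposes of $m\ge8$. In Section \ref{sec:bound} we reduce the cases $m=5,7$ to the stated lists, and in Section \ref{sec:reg} we treat the listed forms and prove both theorems.

\section{Jones's trick and walks at two primes}\label{sec:walk}

Besides the classifications in \cite{JP} and \cite[Theorem 4.10]{KO}, we use the following known results.

\begin{prop}\label{known}
{\rm(i)} {\rm(\cite{Sun,GS,Oh})} For $m\in\{5,7\}$, the form $\triangle_{m,(a,b,c)}$ with $a\le b\le c$ represents all nonnegative integers if and only if $m=5$ and $(a,b,c)\in\mathcal U$.

{\rm(ii)} {\rm(\cite{JKS})} The quadratic forms $x^2+5y^2+5z^2$, $x^2+2y^2+10z^2$, $2x^2+5y^2+10z^2$ and $dy^2+x^2+xz+2z^2$ $(d=1,7)$ are regular.

{\rm(iii)} {\rm(\cite{D,JP})} The form $x^2+2y^2+5z^2$ has class number one and represents every positive integer prime to $5$.
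\end{prop}

The next lemma is a form of a device of Jones (see \cite[Lemma 2.4]{Oh}) that keeps track of congruences.

\begin{lem}\label{jones}
{\rm(i)} If $x^2+2y^2$ is a positive multiple of $3$, it equals $x'^2+2y'^2$ with $3\nmid x'y'$ and $(x',y')\equiv(x,y)\pmod2$.

{\rm(ii)} The same holds for $x^2+5y^2$ when $x\equiv y\pmod 2$, and we may then also require $x'\equiv\pm x\pmod5$.

{\rm(iii)} If $xy$ is odd and $3\nmid x$, then $x^2+3y^2=x'^2+3y'^2$ with $\gcd(x'y',6)=1$.
\end{lem}
\begin{proof}
For $k=2,5$ put $\eta=1+2\sqrt{-2}$ and $\eta=2+\sqrt{-5}$, respectively. Then $(\eta)=\mathfrak p^2$, where $(3)=\mathfrak p\bar{\mathfrak p}$. Write $x+y\sqrt{-k}=3^j\alpha$ with $3\nmid\alpha$. After conjugating $\eta$ if necessary, $\bar{\mathfrak p}\nmid\alpha$. Then $x'+y'\sqrt{-k}:=\eta^j\alpha$ is not divisible by $3$ and satisfies (i) or (ii). For (iii), if $3\mid y$, choose signs with $x\equiv y\pmod4$ and take $((3y-x)/2,(x+y)/2)$.
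\end{proof}

We call a vector \emph{odd} if all its entries are odd. The map
\begin{equation}\label{sigma}
\sigma(x,y,z):=\Big(\frac{3z-x}2,\ y,\ \frac{x+z}2\Big)
\end{equation}
preserves $x^2+y^2+3z^2$, and it takes odd vectors with $x\equiv z\pmod4$ to odd vectors. We also recall \cite[Lemma 2.1]{Oh}: if $T$ is an isometry of infinite order of a positive definite ternary space, then the vectors with finite $T$-orbit form a line, on which $T$ acts by $\det T$.

\begin{prop}\label{113}
Let $5\nmid N$. Suppose that $x^2+y^2+3z^2=N$ has an odd solution, but no odd solution with $5\mid xy$. Then $N$ is $13$, $21$, $93$ or $157$ times a square.
\end{prop}
\begin{proof}
First let $N\equiv\pm1\pmod5$. Up to the order of $x$ and $y$, every solution has
\begin{equation}\label{states}
(x^2,y^2,z^2)\equiv N(1,0,0),\ N(0,4,4)\ \text{or}\ N(4,4,1)\pmod5.
\end{equation}
By hypothesis only the last occurs for odd solutions, so $x,y\equiv\pm2z\pmod 5$. If $x\equiv z\pmod4$, applying $\sigma$ shows that $x\not\equiv3z\pmod5$. Hence $x\equiv z\pmod4$ if and only if $x\equiv2z\pmod5$, and likewise for $y$. It follows that
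\[
T(x,y,z):=(-y,\ (3z-x)/2,\ (x+z)/2)
\]
preserves the finite set of odd solutions with $x\equiv y\equiv z\pmod4$. This isometry has trace $1/2$, hence infinite order, and determinant $-1$. So these solutions are multiples of $(-3,-3,1)$, and $N$ is $21$ times a square.

Now let $N\equiv\pm2\pmod5$. We proceed in four steps.

(a) \emph{The walk at $5$.} Put $\zeta=x+z\sqrt{-3}$ and $\omega=(-1+\sqrt{-3})/2$. Let $S$ be the finite set of solutions with $y$ odd and $\zeta\in2\Z[\omega]$. We call the elements $k\in\Z/3\Z$ \emph{colours}. Since $|\zeta|^2\equiv4\pmod8$, the coordinates of $\omega^{-k}\zeta$ are both even for one colour and both odd for the other two. We call the colours even or odd accordingly. The hypothesis gives $5\nmid y$ throughout $S$.

Consider the six \emph{roots} $\rho(s,k)$ given by $y=1$ and $\zeta=2s\omega^k$, where $s=\pm1$. In coordinates,
\[
\rho(s,0)=(2s,1,0),\qquad \rho(s,k)=(-s,1,sk)\quad(k=\pm1).
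\]
They have norm $5$ and span the six isotropic lines modulo $5$. As $-3N$ is a nonzero square modulo $5$, each $v\in S$ is orthogonal modulo $5$ to exactly two roots. Reflecting $v$ in either of them gives an element of $S$ that has the same even colour and is again orthogonal to that root modulo $5$.

Thus $v$ lies in a \emph{chain} $(v_i)_{i\in\Z}$ in $S$, where $v_{i+1}$ is the reflection of $v_i$ in $\rho_i=\rho(s_i,k_i)$ and $\rho_i\ne\rho_{i-1}$. We always have $k_i\ne k_{i-1}$. Otherwise $v_i$ would be orthogonal modulo $5$ to $\rho_{i-1}+\rho_i=(0,2,0)$.

(b) \emph{The walk at $2$.} Choose an odd colour of a chain, and multiply every $\zeta$ by a power of $\omega$ so that this colour is $0$. Choose signs $\epsilon_i$ with $\epsilon_{i+1}=-\epsilon_i$ exactly when $k_i=0$. Then $v_i':=(\epsilon_iy_i,\epsilon_ix_i,z_i)$ is a chain with roots
\begin{equation}\label{cross}
\rho_i'=\begin{cases}\rho(-s_i,0)&\text{if }k_i=0,\\ \rho(s_i,-\epsilon_is_ik_i)&\text{if }k_i=\pm1.\end{cases}
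\end{equation}
Indeed, in the second case $(x,y,z)\mapsto(\epsilon_iy,\epsilon_ix,z)$ sends $\rho_i$ to $\pm\rho_i'$. In the first case, use that the reflections in $(1,2s_i,0)$ and $(-2s_i,1,0)$ have product $\operatorname{diag}(-1,-1,1)$. We say that the new chain arises by \emph{crossing} the chosen colour. The colour $0$ is odd for it, and crossing that colour again returns the old chain.

Name the even colour $\w O$ and the odd ones $\w L$ and $\w R$. Cross $\w R$, name the crossed colour $\w L$ in the new chain, and repeat. Do the same backwards, with $\w L$ and $\w R$ exchanged. We obtain an array of letters indexed by $\Z^2$ whose columns are the colour sequences of chains. Between positions $i-1$ and $i$ of a column we record the sign $s_{i-1}s_i$. The passage from one column to the next obeys the following rules, as does the reverse passage with $\w L$ and $\w R$ exchanged.
\begin{enumerate}
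\item A letter becomes $\w L$ if and only if it is $\w R$. A sign changes if and only if it is next to an $\w R$.
\item Every sign next to an $\w O$ is $+$.
\item For a letter other than $\w R$, put $\tau=1$ if it moves as $\w O\mapsto\w R$ or $\w L\mapsto\w O$, and $\tau=-1$ if it moves as $\w O\mapsto\w O$ or $\w L\mapsto\w R$. Adjacent such letters have equal $\tau$. The two neighbours of an $\w R$ have equal $\tau$ if and only if the two signs next to it differ.
\end{enumerate}
Rule (1) is immediate from \eqref{cross}. If $k_{i-1},k_i\ne0$, then $\epsilon_{i-1}=\epsilon_i$, and the two colours differ both before and after crossing. Hence $s_{i-1}=s_i$. This gives (2) between $\w L$ and $\w O$, and by symmetry between $\w R$ and $\w O$. Finally, \eqref{cross} shows that $\tau=\epsilon_is_i$ up to a sign independent of $i$, which gives (3).

(c) \emph{Only three columns are possible.} We follow a window of three adjacent letters from column to column, omitting the signs next to $\w O$. By (1) and (2), a letter joined to $\w R$ by $+$ becomes $\w R$. So (3) forbids $\w{ORO}$ and $\w{L{+}R{+}L}$, and by symmetry $\w{OLO}$ and $\w{R{+}L{+}R}$. For the other windows, the rules leave only the following transitions and their mirror images:
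\begin{align*}
\text{(A)}\quad&\w{L{+}R{-}L}\to\w{R{-}L{+}R}\to\w{L{+}R{-}L},\\
\text{(B)}\quad&\w{OR{-}L}\to\w{R{-}LO}\to\w{LOR}\to\w{OR{-}L},\\
\text{(C)}\quad&\w{OR{-}L}\to\w{R{-}LO}\to\w{L{+}RO}\to\w{R{-}L{-}R}\to\w{LOL}\\
&\qquad\to\w{ROR}\to\w{L{-}R{-}L}\to\w{OL{+}R}\to\w{OR{-}L}.
\end{align*}
The middle letters show that $\w{OO}$ occurs in a row only inside $\w{RLRLOORLRL}$. If loop (B) were followed by (C), the last letters of the windows would contain $\w{ORLOO}$. If (C) were followed by (B), the first letters would contain $\w{OORLO}$. Both are impossible, so each window stays in one loop, up to mirror images. Hence every row is periodic, with period $\w{RL}$, $\w{RLO}$ or $\w{RLRLOORL}$.

The outer letters of the windows now show that adjacent rows are of the same kind. In (B) the two neighbours of a row are its shifts by $1$ and $-1$. In (C) they are its shifts by $3$ and $-3$, as one sees from the positions of $\w{OO}$. The two shifts are distinct modulo the period, so the shift from each row to the next is constant. Up to translation and reversal, each column therefore repeats one of the three blocks
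\[
\w{L{+}R{-}},\qquad \w{OR{-}L},\qquad \w{OR{-}L{-}R{-}LOL{+}R}.
\]

(d) \emph{The column determines $N$ up to squares.} A column determines the periodic sequence $(\rho_i)$ up to permuting the colours and changing all the $s_i$. These operations are induced by isometries. Let $T$ be the product of the reflections over a period, and let $B$ be the bilinear form. Five times the reflection in $\rho$ is congruent to $-2B(\cdot,\rho)\rho$ modulo $5$, and $B(\rho_i,\rho_{i+1})\not\equiv0\pmod5$. So no positive power of $T$ is integral, and $T$ has infinite order. The orbit of $v_0$ lies in $S$, so $T$ determines the line of $v_0$, and hence the square class of $N$.

At most three square classes can therefore occur. The numbers $13$, $93$ and $157$ have the odd solutions $(1,3,1)$, $(3,3,5)$ and $(1,3,7)$. They have none with $5\mid xy$, because $68$ and $132$ are not of the form $y^2+3z^2$. So they account for all three classes.
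\end{proof}

\begin{prop}\label{125}
If $N\equiv8\pmod{24}$, $N>8$ and $5\nmid N$, then $x^2+2y^2+5z^2=N$ has a solution with $\gcd(xyz,6)=1$ and $5\mid xy$.
\end{prop}
\begin{proof}
Let $Q$ denote the form. For $v=(x,y,z)$ with $5\nmid Q(v)$, let $\theta(v)$ be the class of $x+y\sqrt{-2}$ in $\mathbb F_{25}^\times/\langle\mathbb F_5^\times,\sqrt{-2}\rangle\cong\Z/3\Z$, where $2+\sqrt{-2}$ has class $1$. Then $\theta(v)=0$ if and only if $5\mid xy$, and changing the sign of $y$ negates $\theta$. Call a solution of $Q=N$ \emph{good} if it is odd, $\theta=0$ and $3\nmid y$. By Lemma \ref{jones}(ii) it suffices to find a good solution.

For $x\equiv z\pmod2$ put
\[
Wv:=\tfrac12(3x+2y+5z,\ 5z-x-2y,\ x-2y-z).
\]
Then $Q(Wv)=4Q(v)$ and $\theta(Wv)=\theta(v)+1$, and the entries of $Wv$ have equal parity. If $Q(v)\equiv2\pmod3$, then $(x^2,y^2,z^2)\equiv(1,1,1)$, $(0,1,0)$ or $(0,0,1)\pmod 3$. So the second entry of $Wv$ is prime to $3$ unless
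\begin{equation}\label{obst}
x\equiv-y\equiv z\not\equiv0\pmod3.
\end{equation}

We claim that if $n\equiv2\pmod6$, $n>2$ and $5\nmid n$, then $Q(v)=n$ has a solution with $3\nmid z$, with $Wv$ odd, and with either prescribed nonzero value of $\theta$. Since $Q$ has class number one, there is a solution equivalent under local isometries to prescribed local solutions at finitely many primes. We may thus take $x$ and $z$ odd if $n\equiv0,6\pmod8$; this condition says that $B(v,\Z_2^3)=\Z_2$ for the bilinear form $B$ of $Q$. If $n=2t^2$ with $t$ odd, we may take $v$ primitive at a prime dividing $t$. In all cases $(x,z)\ne(0,0)$, and Lemma \ref{jones}(ii) lets us assume $3\nmid z$. If $\theta=0$, multiply $x+y\sqrt{-2}$ by one of $(1\pm2\sqrt{-2})/3$ that keeps it integral. This changes $\theta$ and preserves parities. Now fix $\theta$ by the sign of $y$. If $z$ is odd, one choice of its sign makes $Wv$ odd. Otherwise $n\equiv2,4\pmod8$, and $Wv$ is odd for both signs. This proves the claim.

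For $N=32$ take $(5,1,1)$. If $32\mid N$ and $N>32$, use the claim with $n=N/16$ and $\theta=1$. Apply $W$, change the sign of the last entry, and apply $W$ again. The last two entries of the result are $(6y-3x-5z)/2$ and $(3x+2y-3z)/2$, so it is good.

If $32\nmid N$, use the claim with $n=N/4$ and $\theta=-1$. Then $Wv$ is good unless \eqref{obst} holds. If $z$ is even, we avoid \eqref{obst} by changing its sign. There remains the case where $n\equiv6\pmod8$, $x$ and $z$ are odd, $y$ is even, and \eqref{obst} holds. Write
\[
W(x,y,-z)=2v_1,\qquad W(x,-y,-z)=2v_2,\qquad v_j=(x_j,y_j,z_j)\in\Z^3.
\]
Then $Q(v_j)=n$, $\theta(v_1)=0$, $\theta(v_2)=-1$, $3\nmid y_1$ and $3\mid z_2$. Also $z_2-z_1=y$ is even. If $z_2$ is odd, then $Wv_2$ is good after adjusting the sign of $z_2$.

Otherwise $z_1$ is even, so $y_1$ is odd and $x_1-z_1\equiv2\pmod4$. Choose the sign of $z_1$ with $x_1\equiv z_1\pmod3$, and put $u=(x_1+5z_1)/3$ and $t=(z_1-x_1)/3$. Then $u$ is even, $t\equiv2\pmod4$, and $N=6u^2+2(4y_1^2+15t^2)$. Choose the sign of $y_1$ so that $t'=(2y_1+t)/4$ is odd, and put $y'=(2y_1-15t)/4$. As $y'^2+15t'^2=4y_1^2+15t^2$, the vector $(u-5t',y',u+t')$ is a good solution.
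\end{proof}

In the next lemma, a \emph{norm} means a norm from the principal ideal domain $\Z[\pi]$, where $\pi=(1+\sqrt{-7})/2$ and $\pi\bar\pi=2$.

\begin{lem}\label{seven}
Let $d\in\{1,7\}$, and let $M>0$ be odd and represented by $x^2+dy^2+7z^2$ over $\Z_7$. Suppose that $3\mid M$, or that $M\equiv2\pmod3$ and $M\equiv d\pmod4$. Then $M=dy^2+k$ with $\gcd(y,6)=1$ and $k$ a norm.
\end{lem}
\begin{proof}
Put $d'=7/d$. The last form in Proposition \ref{known}(ii) has no local obstruction away from $7$, so $M=dy^2+k$ with $k$ a norm. We first make $y$ odd. If $y$ is even, then $k$ is odd, so $k=dx^2+d'z^2$ with $x\not\equiv z\pmod2$. If $x$ is odd, exchange it with $y$. If not, then $M\equiv d'\not\equiv d\pmod4$, so $3\mid M$. Choose signs with $x\equiv y\equiv z\pmod3$ and use
\[
M=d\Big(\frac{x+y+d'z}3\Big)^2+2d\Big(\frac{x-y}2\Big)^2+2d'\Big(\frac{d(x+y)-2z}6\Big)^2 .
\]

Now $y$ is odd, so $k=2\alpha\bar\alpha$ for some $\alpha\in\Z[\pi]$. Thus $2M=d(A^2+2y^2)+d'C^2$, where $A\equiv C\pmod2$ are the coordinates of $2\alpha$ in a suitable order. Suppose $3\mid y$. If $3\mid M$, then $3\mid A$. Otherwise exactly one of $A,C$ is divisible by $3$, and $4\mid k$. Then $\alpha$ has a factor $\pi$ or $\bar\pi$. Replacing it by its conjugate multiplies $\alpha$ by $\pm\sqrt{-7}$ modulo $3$, so we may again assume $3\mid A$. Lemma \ref{jones}(i), applied to $A^2+2y^2$, finishes the proof.
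\end{proof}

\section{Local representation over $\Z_p$}\label{sec:local}

\subsection{Notation and setup}
All forms are primitive from now on. We write the coefficients as $a_1,a_2,a_3$ or as $a,b,c$, in any order, and we write $s$ for their sum. If $p$ is an odd prime dividing $m-2$, or if $p=2$ and $4\mid m-2$, then $p_m(x)\equiv x\pmod p$ as polynomials. If $m$ is odd, then $p_m(2x)\equiv x\pmod2$. Hensel's lemma gives the following fact, which is also in \cite{HK}.

\begin{lem}\label{hensel}
If $p$ is odd and $p\mid m-2$, or if $p=2$ and $4\nmid m$, then $\triangle_{m,(a,b,c)}$ represents every integer over $\Z_p$.
\end{lem}

For $m\in\{5,7\}$ put $\cc=2(m-2)$. Watson transformations do not preserve the class of heptagonal forms (see \cite[Section 2]{K}), so we enlarge it. A \emph{system} is a sum $F=\sum_{i=1}^3a_iq_i(X_i)$, where $q_i(X)=(X^2-r_i^2)/(4\cc)$ and $X\equiv\pm r_i\pmod\cc$. The permitted pairs $(\cc,r_i)$ and the corresponding value sets of $q_i$ are
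\begin{align*}
(6,1):\quad&P=\{0,1,2,5,7,12,15,22,26,35,40,51,57,\dots\},\\
(10,3):\quad&H=\{0,1,4,7,13,18,\dots\},\\
(10,1):\quad&K=\{0,2,3,9,11,21,\dots\}.
\end{align*}
Here $P$ and $H$ are the generalized pentagonal and heptagonal numbers. The equation $F=n$ becomes
\[
\sum a_iX_i^2=N:=4\cc n+N_0,\qquad N_0:=\sum a_ir_i^2 .
\]
We call $n$ (or $N$) \emph{eligible at $p$} if this equation is solvable in $\Z_p$. We call it \emph{eligible} if $N\ge0$ and it is eligible at every $p\nmid\cc$. A system is \emph{tight regular} if it represents every eligible $n\ge0$. For pentagonal and heptagonal forms, eligible means locally represented, by Lemma \ref{hensel}.

A prime $p\nmid\cc$ has \emph{type I} if it divides two coefficients. It has \emph{type II} if it divides exactly one, say $a_3$, and $(-a_1a_2/p)=-1$. In either case it is \emph{bad}. Every $N$ is eligible at a prime that is not bad. At a prime $p$ of type II, every $N$ prime to $p$ is eligible.

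\subsection{Watson transformations}
The following descent is standard; compare \cite{CO,CR,KO,K}. If $p$ is bad and $p\mid N$, then in every solution over $\Z$ or $\Z_p$ we have $p\mid X_i$ whenever $p\nmid a_i$. Replace these $X_i$ by $pX_i$, and divide the coefficients by their greatest common divisor $p^e$. This gives a system $\lambda_pF$.

A number $N'$ is eligible for (respectively, represented by) $\lambda_pF$ if and only if $p^eN'$ is so for $F$. The least value $N_0'$ of the new system satisfies $p^eN_0'\ge N_0$. Hence \emph{if $F$ is tight regular, so is $\lambda_pF$}. The types of the other primes do not change. Up to order, the exponents of $p$ in the coefficients change as follows:
\begin{gather*}
(0,0,1)\mapsto(0,1,1),\qquad(0,1,\beta)\mapsto(0,1,\beta-1)\quad(\beta\ge1),\\
(0,0,\beta)\mapsto(0,0,\beta-2),\qquad(0,\alpha,\beta)\mapsto(0,\alpha-2,\beta-2)\quad(\alpha,\beta\ge2).
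\end{gather*}
Repeating $\lambda_p$ therefore makes $p$ \emph{stable}, meaning that it is either not bad or has exponents $(0,0,1)$.

Let $\mathcal T$ be the set of primes $p\nmid\cc$ for which $\sum a_iX_i^2$ is anisotropic over $\mathbb Q_p$. It is unchanged by all these transformations, and a stable prime is bad if and only if it lies in $\mathcal T$. If $\cc=10$ and $p\in\{3,7\}$ is stable and bad, then $\lambda_p^2$ preserves the coefficients and exchanges $H$ and $K$ in all three variables. We call this \emph{twisting}.

\subsection{Representation of negative integers}
Kim \cite{K} gave examples of negative integers that are locally represented. We show that for $m\ge8$ they always exist.

\begin{prop}\label{eight}
If $m\ge8$, then $\triangle_{m,(a,b,c)}$ locally represents a negative integer. In particular, it is not regular.
\end{prop}
\begin{proof}
Put $M=m-2$. Take integers $t_i\in[1,M-1]$, not all in $\{1,M-1\}$, and odd if $M$ is even. The value of the form at $x_i=(t_i-1)/M$ is
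\[
n=\frac1{2M}\sum a_i(t_i-1)(t_i+1-M)<0.
\]
This point lies in $\Z_p^3$ for every $p$ not covered by Lemma \ref{hensel}. So it suffices to make $n$ an integer.

If $4\mid M$, choose a nonempty set of coefficients with even sum. Take $t_i=1+M/2$ on this set and $t_i=1$ elsewhere.

Otherwise let $M'$ be the odd part of $M$. We need residues $t_i$ modulo $M'$, not all $\pm1$, and nonzero if $M$ is odd, with
\[
\textstyle\sum a_it_i^2\equiv s\pmod{M'}.
\]
If $M'$ is not a prime power, let $t_1$ be a square root of $1$ other than $\pm1$, and let $t_2=t_3=1$. If $\ell^2\mid M'$ for a prime $\ell$, take $t_i=1+k_iM'/\ell$ for a nonzero solution of $\sum a_ik_i\equiv0\pmod\ell$.

Finally let $M'=\ell$ be prime, so that $\ell\ge7$ if $M$ is odd. If $\ell\mid a_i$ for some $i$, then $t_i$ is unrestricted and we are done. If not, $a_1t_1^2+a_2t_2^2\equiv h$ is solvable for every $h$. For even $M$ we may thus take $t_3=0$. For odd $M$, choose $t_3\in\{2,3\}$ with $h:=s-a_3t_3^2\not\equiv0$. There are then at least $\ell-1\ge6$ solutions $(t_1,t_2)$, and at most four have $t_1t_2\equiv0$.
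\end{proof}

\section{Bounding the coefficients $a$, $b$ and $c$}\label{sec:bound}

Fix one of the functions $q_i$ and a prime $p\nmid\cc$. For each nonzero square modulo $p$, take the least value of $q_i(X)$ with $X^2$ in that class. Let $\mu_i(p)$ be the largest of these minima. Put $\mu_i(1)=0$ and $w_i(p)=\mu_i(p)/p$.

For $P$, the class $X^2\equiv9$ forces $|X|\ge2p-3$. Hence
\begin{equation}\label{wP}
w_i(p)\ge\frac{(p-1)(p-2)}{6p},
\end{equation}
which equals $2/5$, $5/7$ and $15/11$ for $p=5$, $7$ and $11$. For $H$ we have $\mu_i(3)=1$ and $\mu_i(7)=13$. For both $H$ and $K$,
\begin{equation}\label{wH}
w_i(p)\ge13/11\qquad(p\ge11).
\end{equation}
Indeed, covering all the classes takes $(p-1)/2$ values of $|X|$ prime to $p$. The largest is at least $23$ if $p=11$, and at least $(5p-13)/2$ if $p\ge13$.

We use Kanold's theorem \cite{Ka}: given $k$ primes, any $2^k$ consecutive integers include one divisible by none of them. The same then holds in any arithmetic progression whose difference is prime to these primes.

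\begin{lem}\label{gap}
Let $F$ be tight regular. For each $i$, let $p_i$ be either $1$ or a prime of type I not dividing $a_i$. Suppose that the remaining bad primes, $k$ in number, have type II. Then
\[
\textstyle\sum a_i\mu_i(p_i)<2^kp_1p_2p_3 .
\]
\end{lem}
\begin{proof}
Let $n_0$ be the left side and $R=p_1p_2p_3$. Every $n\equiv n_0\pmod R$ is eligible at the $p_i$, by Hensel's lemma. In any representation of such an $n$, the class of $X_i^2$ modulo $p_i$ is the one defining $\mu_i(p_i)$, so $n\ge n_0$. One of $n_0-R,\dots,n_0-2^kR$ has $N$ prime to the other bad primes. If $n_0\ge2^kR$, this number is nonnegative, eligible and not represented.
\end{proof}

\begin{lem}\label{T}
Let $F$ be tight regular. If $\cc=6$, then $\mathcal T$ is $\emptyset$, $\{5\}$ or $\{7\}$. If $\cc=10$, then $\mathcal T\subseteq\{3\}$.
\end{lem}
\begin{proof}
We may assume that all primes are stable. Let $p_i$ be the largest prime of $\mathcal T$ dividing $a_i$, or $1$ if there is none. Let $k_i$ be the number of other primes of $\mathcal T$ dividing $a_i$. Applying $\lambda_{p_i}$ for each $p_i>1$ turns $a_i$ into $a_ip_1p_2p_3/p_i^2$. If $\cc=10$ and $p_i=7$, we arrange by twisting that the $i$-th value set is then $H$. Lemma \ref{gap} gives
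\begin{equation}\label{key}
\sum\frac{a_i}{p_i}w_i(p_i)<2^{k_1+k_2+k_3}.
\end{equation}
By \eqref{wP} and \eqref{wH}, the $i$-th term is at least $39/11$ if $k_i=1$, and at least $\frac{13}{11}\cdot21\cdot11^{k_i-2}$ if $k_i\ge2$. In both cases it exceeds $8^{k_i}/3$. If $\kappa=\max k_i$ is positive and is attained $j$ times, the left side of \eqref{key} exceeds $j8^\kappa/3\ge2^{3\kappa-3+j}$, a contradiction. So the right side is $1$, and the same estimates give the lemma, since $2/5+5/7>1$.
\end{proof}

\begin{lem}\label{one}
Let $F$ be tight regular, let $p$ be bad, and suppose that all other primes are stable. Then $p$ is the only bad prime.
\end{lem}
\begin{proof}
Suppose that $\ell\ne p$ is bad. By Lemma \ref{T}, $\mathcal T=\{\ell\}$, and there is no third bad prime. If $\cc=10$, then $\ell=3$, and twisting lets us give the value set $H$ to any one variable before using Lemma \ref{gap}.

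Let $p$ have type I, with $p\nmid a_1$. If $\ell\mid a_1$, Lemma \ref{gap} gives $\ell w_1(p)<2$. If $\ell\mid a_2$, say, then applying it to $\lambda_\ell F$ gives $w_1(p)+w_2(\ell)<1$. Both inequalities are false.

Let $p$ have type II, with $p\mid a_3$. Since $p\notin\mathcal T$, we have $p^2\mid a_3$. If $\ell\mid a_3$, Lemma \ref{gap} for $\lambda_\ell F$ gives $p^2\mu_3(\ell)<2\ell$, which is false. If $\ell\mid a_2$, say, then $a_1q_1+a_2q_2$ misses $(\ell-1)/2$ classes modulo $\ell$. For $\ell\ge5$ one of them has $\ell\nmid N$. For $\ell=3$ the missed class contains a class modulo $9$ with $3\nmid N$ or $N\equiv a_2\pmod9$. In each case the two least nonnegative members of this class are less than $p^2$, eligible at $\ell$, and not represented by $F$. One of them has $p\nmid N$, a contradiction.
\end{proof}

\begin{prop}\label{hept}
If $\triangle_{7,(a,b,c)}$ is regular, then its coefficients are $1,3,3$.
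\end{prop}
\begin{proof}
We first show that no prime $p\ge7$ is bad. By Lemma \ref{one}, it suffices to exclude a tight regular system whose only bad prime is $p$. Note that $p\notin\mathcal T$.

Suppose $p$ has type I, with $p\nmid a_1$. Lemma \ref{gap} forces $p=7$, $a_1=1$, and the value set $K$ for $q_1$. If $49$ divides $a_2$ and $a_3$, then $n=7$ is eligible and not represented. Otherwise we may descend to exponents $(0,1,1)$, where the same conclusions hold. Then $\lambda_7F$ has no bad prime, so every $N\ge N_0$ divisible by $7$ is eligible. Hence $n=4\equiv q_1(21)\pmod 7$ is eligible, but it is not represented.

Suppose $p$ has type II, with $p^2\mid a_3$. Then all $n\in[0,49)$ missed by $a_1q_1+a_2q_2$ are congruent modulo $p$. If $1$ is missed, then $2,\dots,7$ are not. To obtain $2$, $3$ and $4$, the sumset must be $K+K$, $K+2K$, $K+2H$ or $K+4H$, and these miss $7$, $5$, $6$ and $5$, respectively. If $1$ is not missed, one summand is $H$. To obtain $2$ or $3$, the other must be $H$, $2H$, $3H$ or $K$. These four sumsets miss $\{3,6\}$, $\{5,10\}$, $\{2,5\}$ and $\{5,8\}$, respectively. Each case is a contradiction.

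Now return to the heptagonal form, for which $N=40n+9s\equiv n\pmod3$. By Proposition \ref{known}(i) some prime is bad, and it must be $3$. Thus $s\ge5$. If $3$ has type II, then $n=-1$ is eligible. So it has type I, say with $3\nmid a$. If $a\equiv2\pmod3$, then $n=-1$ is again eligible. If $a\equiv1\pmod3$, then $n=-2$ is eligible unless $9s<80$. This leaves only $(1,3,3)$.
\end{proof}

\begin{prop}\label{nec}
If $\triangle_{5,(a,b,c)}$ is tight regular, then $(a,b,c)\in\mathcal U\cup\mathcal V$ up to order.
\end{prop}
\begin{proof}
If no prime is bad, Proposition \ref{known}(i) applies. Suppose next that there is exactly one bad prime $p$. If it has type I and $p\nmid a$, then Lemma \ref{gap} and \eqref{wP} give
\begin{equation}\label{pa}
(p,a)\in\{(5,1),(5,2),(7,1)\}.
\end{equation}

(a) \emph{Type II, with $p\mid c$ and $a\le b$.} The integers in $[0,c)$ outside $aP+bP$ are all congruent modulo $p$. Looking at $1,2,3,4$ leaves five pairs $(a,b)$, which miss the following integers:
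\[
\begin{array}{c|ccccc}
(a,b)&(1,1)&(1,2)&(1,3)&(1,4)&(2,3)\\ \hline
\text{missed}&11,18,21&8,13,20&9,14,31&3,14,17&1,9
\end{array}
\]
If $p^2\mid c$, only $(1,3,25)$ survives. Otherwise \eqref{pa}, applied to $\lambda_pF$, gives $c\in\{5,7,10\}$. The condition $(-ab/p)=-1$ then leaves
\begin{equation}\label{stable}
\begin{gathered}
(1,2,5),\ (1,3,5),\ (1,2,10),\ (1,3,10),\\ (1,1,7),\ (1,2,7),\ (1,4,7).
\end{gathered}
\end{equation}

(b) \emph{Type I, with $p=7$.} Write the triple as $(1,7b',7c')$ with $b'\le c'$. The eligible integer $8$ forces $b'=1$. The eligible integer $28\notin P+7P$ then forces $c'\le4$.

(c) \emph{Type I, with $p=5$.} Write the triple as $(a,5b',5c')$ with $b'\le c'$. All nonnegative $n\equiv0,2a\pmod5$ are eligible. Taking $n=10$ if $a=1$ and $n=5$ if $a=2$ gives $(a,b')=(1,1)$, $(1,2)$ or $(2,1)$. Since $52\notin P+5P$, $30\notin P+10P$ and $50\notin2P+5P$, we have $c'\le10$, $6$ and $10$, respectively.

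If $5\nmid c'$, then $\lambda_5F=(5a,b',c')$ lies in $\mathcal U$ or in \eqref{stable}. This means $b'=1$ and $c'\le3$. If $5\mid c'$, we obtain $(1,5,25)$, $(1,5,50)$, $(1,10,25)$, $(2,5,25)$ and $(2,5,50)$. The last has transform $(1,10,10)$, which was just excluded. All the surviving triples lie in $\mathcal V$.

Finally, suppose that there are at least two bad primes. By Lemma \ref{one} and the above, they are $5$ and $7$, and $\mathcal T=\emptyset$. Making $5$ stable must give $(1,7,21)$, as this is the only triple found above for which $7$ is bad and not in $\mathcal T$. So $F$ has exponents $(0,1,1)$ at $7$. Then $\lambda_7F$ has $5$ as its only bad prime and has a coefficient divisible by $7$. No such triple was found.
\end{proof}

\section{Regularity of the remaining forms}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{pent}]
By Propositions \ref{nec} and \ref{known}(i), it remains to treat $(a,b,c)\in\mathcal V$. Let $N=24n+s$ be eligible, with $n\ge0$. We must solve $ax^2+by^2+cz^2=N$ with $\gcd(xyz,6)=1$.

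(a) $(1,2,5)$, $(1,2,10)$, $(1,5,5)$, $(1,5,10)$, $(1,5,25)$, $(2,5,10)$. These triples are in Table \ref{tab}, so there is an odd solution. Reducing modulo $3$ shows that either $3\nmid xyz$ or exactly two entries are divisible by $3$. In the second case their coefficients have ratio $2$ or $5$, and Lemma \ref{jones}(i) or (ii) applies.

(b) $(1,3,10)$, $(2,5,15)$. Again Table \ref{tab} gives an odd solution. The two entries whose coefficients are prime to $3$ are automatically prime to $3$. Apply Lemma \ref{jones}(iii).

(c) $(1,3,5)$, $(1,5,15)$. Here $N/3\equiv3$ or $7\pmod8$, respectively. The substitution in
\[
(u-5v)^2+5(u+v)^2=3(2u^2+10v^2)
\]
is invertible over $\Z_5$. So Proposition \ref{known}(ii) gives $N/3=2u^2+10v^2+dt^2$, with $d=1$ or $5$, respectively. Reduction modulo $8$ shows that $t$ and $u+v$ are odd. This yields an odd solution, to which we apply Lemma \ref{jones}(ii) and then (iii).

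(d) $(2,5,5)$. By Proposition \ref{known}(ii), $N/2=12n+6=x^2+5u^2+5v^2$. Exactly one of $x,u,v$ is even, and $3\mid uv$. If $x$ is even and, say, $3\mid v$, multiply $x+u\sqrt{-5}$ by one of $(2\pm\sqrt{-5})/3$ that keeps it integral. This exchanges the parities of $x$ and $u$. After renaming, we may thus assume that $x$ and $u$ are odd. If $3\mid x$, then $3\mid u$, so Lemma \ref{jones}(ii) lets us assume $3\nmid x$. Then exactly one of $u,v$ is divisible by $3$, and $(x,u+v,u-v)$ is the required solution.

(e) $(1,10,25)$. If $5\mid N$, apply $\lambda_5$ and (d). Otherwise $N\equiv\pm1\pmod5$. Since $(1,1,10)\in\mathcal U$, we have $N=x^2+10y^2+z^2$ with $\gcd(xyz,6)=1$, and necessarily $5\mid xz$.

(f) $(1,5,50)$, $(2,5,25)$. If $5\mid N$, apply $\lambda_5$, which gives $(1,5,10)$. Otherwise take the solution of $x^2+2y^2+5z^2=N$ from Proposition \ref{125}. For the first triple $N\equiv\pm1\pmod5$, so $5\mid y$. For the second $N\equiv\pm2\pmod5$, so $5\mid x$.

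(g) $(1,3,25)$. If $5\mid N$, apply $\lambda_5$, which gives $(1,1,3)\in\mathcal U$. Otherwise $x^2+y^2+3z^2=N$ has an odd solution, again because $(1,1,3)\in\mathcal U$. As $N\equiv2\pmod3$, Proposition \ref{113} gives one with $5\mid y$, and $3\nmid xy$ automatically. Apply Lemma \ref{jones}(iii) to $x^2+3z^2$.

(h) $(1,7,21)$. If $7\mid N$, apply $\lambda_7$, which gives $(1,3,7)\in\mathcal U$. Otherwise $N$ is a nonzero square modulo $7$. Take an odd solution of $x^2+y^2+3z^2=N$. If neither $x^2$ nor $y^2$ is congruent to $N$ modulo $7$, then up to order $(x^2,y^2,z^2)\equiv N(4,4,0)$ or $N(0,2,2)$. In both cases the map \eqref{sigma} produces an odd solution with $x^2\equiv N$. So we may assume that $7\mid y^2+3z^2$. Dividing $y+z\sqrt{-3}$ by $2\pm\sqrt{-3}$ gives $N=x^2+7u^2+21v^2$ with $x,u,v$ odd. Here $3\nmid xu$, and Lemma \ref{jones}(iii) applies.

(i) The remaining six triples are $(1,7,ed)$ with $d\in\{1,7\}$ and $e\in\{1,2,4\}$. Lemma \ref{seven} applies to $M=N/e=d+(8/e)(3n+1)$. It gives $N=edy^2+8k$ with $\gcd(y,6)=1$, where $k\equiv1\pmod3$ is a norm. Choose $\alpha$ of norm $k$ with $\bar\pi\nmid\alpha$. Then $2\pi\alpha=x+z\sqrt{-7}$ with $x,z$ odd. Finally, $x^2+7z^2=8k\equiv2\pmod3$ forces $3\nmid xz$.
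\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A form is regular if and only if it is tight regular and locally represents no negative integer. The case $m=4$ is \cite{JP}, and Proposition \ref{eight} excludes $m\ge8$.

Since $p_6(x)=p_3(-2x)$ and $p_3(x)=p_3(-1-x)$, the cases $m=3$ and $m=6$ are equivalent. For $m=3$ we must remove from Table \ref{tab} the triples for which some $N\equiv s\pmod8$ with $0\le N<s$ is represented by $ax^2+by^2+cz^2$ over $\Z_p$ for all odd $p$. The value $N=0$ removes the seven triples with $8\mid s$. The value $N=4$ removes $(1,1,18)$ and $(1,9,18)$, the value $N=10$ removes $(1,6,27)$, and $N=7$ removes $(1,3,27)$, as noted in \cite{K}. For each unstarred triple there are at most nine values of $N$ to test. Each fails at one of $p=3,5,7$, as one sees by applying the substitution defining $\lambda_p$ as long as $p\mid N$ and then reducing modulo $p$.

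For $m=5$, only the triples of Theorem \ref{pent} with $s\ge24$ need to be examined. The relevant values of $N$ are $5$ for $(1,3,25)$ and $(1,7,21)$; $7$ for $(1,5,25)$; $12$ for $(1,10,25)$ and $(1,7,28)$; and $8$ and $32$ for $(1,5,50)$. None is eligible at the bad prime. For $(2,5,25)$, however, $N=8=2\cdot2^2$ is eligible.

For $m=7$, Proposition \ref{hept} leaves only $(1,3,3)$, with $N=40n+63$. The value $N=23$ is not eligible at $3$, so no negative $n$ is eligible. Let $N$ be eligible. Since $(1,1,3)$ is in Table \ref{tab}, the equation $x^2+y^2+3z^2=3N$ has an odd solution. As $3N\equiv4\pmod5$, it has one of the shapes \eqref{states}, with $3N$ in place of $N$. Up to the order of $x$ and $y$, the map \eqref{sigma} takes the first shape to the second and the second to the third. So we may assume that $x^2\equiv y^2\equiv1$ and $z^2\equiv4\pmod5$. Both $x$ and $y$ are divisible by $3$, and
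\[
N=z^2+3(x/3)^2+3(y/3)^2
\]
with $z$, $x/3$ and $y/3$ all congruent to $\pm3$ modulo $10$. Hence $\triangle_{7,(1,3,3)}$ is regular.

The total is $2\cdot38+102+41+1=220$.
\end{proof}

\end{document}
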